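# The algebraic transfer in all ranks: a product formula and the size of the cokernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruner, Hà and Hưng proved that Singer's fourth algebraic transfer misses the classes $g_s$. We prove that for every $k\ge4$ the $k$-th transfer misses all products $g_sh_{n_1}\cdots h_{n_{k-4}}$ with well-separated indices, even after inverting $Sq^0$. The dimension of its cokernel in internal degrees below $2^N$ is eventually a polynomial in $N$, with leading term $3N^{k-3}/(k-4)!$. Both results follow from a product formula for the source and the target of the transfer. The formula also proves Hưng's conjecture that $Sq^0$ is eventually an isomorphism on each line of the cohomology of the Steenrod algebra.

## 1. Introduction

Let $\mathbb F=\mathbb F_2$ and let $A$ be the mod 2 Steenrod algebra. Put
$$\mathrm{Ext}^{k,t}=\mathrm{Ext}_A^{k,t}(\mathbb F,\mathbb F),\qquad T^{k,t}=\mathbb F\otimes_{GL_k}PH_{t-k}(B\mathbb F^k),$$
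where $PH_*$ is the subspace annihilated by all Steenrod operations of positive degree. The homology cross product makes $T$ a commutative bigraded algebra. Singer's transfers
$$Tr_{k,t}:T^{k,t}\to \mathrm{Ext}^{k,t}$$
form an algebra homomorphism [Si]. Both algebras have a ring endomorphism $Sq^0$ that fixes $k$ and doubles $t$, and the transfer commutes with it [Bo, Mi].

### Previously known results

* $Tr_k$ is an isomorphism for $k\le3$ (Singer [Si], Boardman [Bo]).
* $Tr_4$ misses $g_s\in\mathrm{Ext}^{4,12\cdot2^s}$ for $s\ge1$, so $(Sq^0)^{-1}Tr_4$ is not surjective (Bruner–Hà–Hưng [BHH]).
* The image of $Tr_4$ has since been determined. Modulo decomposables, $\mathrm{Ext}^{4,*}$ is spanned by the $Sq^0$-families $d,e,f,g,p,D_3,p'$ (Lin [Li]). The families $d,e$ [Ha], $f$ [Na] and $p$ [HQ, CH] are in the image. The classes $D_3(s)\in\mathrm{Ext}^{4,65\cdot2^s}$ and $p'_s\in\mathrm{Ext}^{4,73\cdot 2^s}$ are not [Hu]. Hence
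$$\dim\operatorname{coker}Tr_{4,t}=\begin{cases}1&\text{if } t\in\{24\cdot2^s,\ 65\cdot2^s,\ 73\cdot2^s: s\ge0\},\\0&\text{otherwise.}\end{cases}\tag{1}$$
* Individual undetected classes are known in some higher ranks. These include $Ph_1$ [Si], $Ph_2$ [Qu], further classes in low stems [CH], and recently $h_5Ph_1$ [Ph].
* For every $k\ge5$, $Tr_k$ is not an isomorphism (Hưng [Hu]). The proof does not decide whether injectivity or surjectivity fails.

To my knowledge, surjectivity had been excluded in only finitely many ranks.

### New results

**Theorem 1.** *Let $k\ge4$.*

**(a)** *There is a constant $C=C(k)$ with the following property. If the integers $s\ge1$ and $n_1,\dots,n_{k-4}\ge0$ differ pairwise by at least $C$, then none of*
$$g_s\,h_{n_1}\cdots h_{n_{k-4}},\qquad D_3(s)\,h_{n_1}\cdots h_{n_{k-4}},\qquad p'_s\,h_{n_1}\cdots h_{n_{k-4}}$$
*is in the image of $Tr_k$, even after inverting $Sq^0$.*

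**(b)** *For large $N$, the number $\sum_{t<2^N}\dim\operatorname{coker}Tr_{k,t}$ is a polynomial in $N$, with leading term*
$$\frac{3}{(k-4)!}\,N^{k-3}.$$

Thus $Tr_k$ is surjective if and only if $k\le3$, and the same holds for $(Sq^0)^{-1}Tr_k$. The classes in (a) account for the whole leading term in (b).

The main work is the following structure theorem.

**Theorem 2 (product formula).** *For each $k$ there is an integer $L=L(k)$ such that the following hold for both $X=\mathrm{Ext}$ and $X=T$, and for all $l\le k$.*

**(a)** *If $2^L\mid t$, then $Sq^0:X^{l,t}\to X^{l,2t}$ is an isomorphism.*

**(b)** *If $m,a,b\ge0$, $a<2^m$ and $2^{m+L}\mid b$, then multiplication is an isomorphism*
$$\bigoplus_{i+j=l}X^{i,a}\otimes X^{j,b}\xrightarrow{\ \cong\ }X^{l,a+b}.$$

**Corollary 3.** *Fix $k$.*

1. *On $\mathrm{Ext}^{k,*}$, the map $(Sq^0)^{i-L}:\operatorname{Im}(Sq^0)^L\to\operatorname{Im}(Sq^0)^i$ is an isomorphism for every $i\ge L$.*
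2. *The dimension of $\mathrm{Ext}^{k,t}$ is bounded independently of $t$.*
3. *Modulo decomposables, $\mathrm{Ext}^{k,*}$ is spanned by finitely many $Sq^0$-families.*

Part 1 is Hưng's conjecture [PS, Conjecture 2.1]. Part 2 answers Palmieri's question [Pa] whether $\dim (Sq^0)^{-1}\mathrm{Ext}^{k,t}$ is uniformly bounded for fixed $k$.

**Corollary 4.** *If $Tr_j$ is not injective, then for every $k>j$ the map $Tr_k$ fails to be injective in infinitely many degrees.*

Hưng [Hu] proved this implication for kernel elements of a special kind. Phúc [Ph] reports computer-assisted counterexamples to Singer's injectivity conjecture in rank 6. Granting these, the conjecture fails in every rank $k\ge6$. Nothing else here depends on those computations.

For $X=T$, Theorem 2(a) is known from work of Kameko [Ka] and Hưng [Hu]. The decomposition behind Theorem 2(b) for $T$ has precursors in the generic-degree results of Crabb–Hubbuck [CrH] and Nam [Na], and in Sum's inductive formula [Su].

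Our proofs use noetherianity and give no explicit value for $L(k)$ or $C(k)$. The indecomposable class $D_3(0)\in\mathrm{Ext}^{4,1+64}$ shows that $L(4)\ge6$.

## 2. Notation and a reduction

Let $\alpha(t)$ be the number of ones in the binary expansion of $t$. A statement holds *for highly divisible $n$* if there is an $e$ such that it holds for all $n\ge0$ divisible by $2^e$. The number $e$ may depend on all data fixed beforehand.

Let $\rho:A\to A$ be the surjection dual to the Frobenius map of $A_*$. Thus $\rho(Sq^{2i})=Sq^i$ and $\rho(Sq^{2i+1})=0$. It induces $Sq^0$ on $\mathrm{Ext}$ [Ma].

Let $B_m\subset A$ be spanned by the Milnor basis elements $Sq(r_1,r_2,\dots)$ with all $r_i<2^m$. This is the normal sub-Hopf algebra dual to $A_*/(\xi_1^{2^m},\xi_2^{2^m},\dots)$, and $\rho^m$ identifies $A/\!/B_m$ with $A$. The algebras $A$ and $B_m$ agree in degrees below $2^m$. A superscript $+$ denotes the augmentation ideal.

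In Sections 3 and 4 we establish the following properties for $X=\mathrm{Ext}$ and $X=T$, for every fixed $k$.

* **(P1)** There is a $w$ such that $X^{k,t}=0$ whenever $\alpha(t)>w$.
* **(P2)** Fix $a\ge0$ and $m\ge1$ with $2^m>2^ka$. For highly divisible $n$, the map
$$\bigoplus_{i+j=k}X^{i,a}\otimes X^{j,n}\to X^{k,a+2^mn},\qquad x\otimes y\mapsto x\cdot(Sq^0)^my$$
is an isomorphism.

**Lemma 2.1.** *Properties (P1) and (P2) imply Theorem 2.*

*Proof.* Take $a=0$ and $m=1$ in (P2). This gives an $e$ such that $Sq^0:X^{l,t}\to X^{l,2t}$ is bijective for $l\le k$ and $2^e\mid t$, which proves (a).

Call $(a,b)$ *good* if the map in Theorem 2(b) is bijective for all $l\le k$. By (P2) and (a):

$(*)$ For each fixed $a$, the pair $(a,b)$ is good for highly divisible $b$.

It remains to make this uniform in $a$. Choose $w$ in (P1) valid for all $l\le k$. If $\alpha(a)>w$, both sides in Theorem 2(b) vanish, because $\alpha(a+b)\ge\alpha(a)$. So it suffices to find an $L$ for each value $u=\alpha(a)\le w$. We use induction on $u$. The case $u=0$ is trivial.

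Suppose no $L$ works for some least $u\ge1$. Then for every $\nu$ there is a bad pair $(a_\nu,b_\nu)$ and an integer $m_\nu$ with
$$\alpha(a_\nu)=u,\qquad a_\nu<2^{m_\nu},\qquad 2^{m_\nu+\nu}\mid b_\nu .$$
If $2^{e+1}\mid a_\nu$, then $(a_\nu/2,b_\nu/2)$ is also bad, by (a) and multiplicativity of $Sq^0$. It satisfies the same conditions with $m_\nu-1$. So we may assume that the lowest binary one of $a_\nu$ is in position at most $e$.

Pass to a subsequence along which the position of each of the $u$ ones is constant or tends to infinity. Then $a_\nu=a'+a''_\nu$, where $a'>0$ is fixed, $\alpha(a''_\nu)<u$, and $a''_\nu\to0$ 2-adically.

For large $\nu$, the pairs $(a',a''_\nu)$ and $(a',a''_\nu+b_\nu)$ are good by $(*)$. The pair $(a''_\nu,b_\nu)$ is good by induction. Hence, in homological degrees at most $k$, multiplication maps
$$X^{*,a'}\otimes X^{*,a''_\nu}\otimes X^{*,b_\nu}$$
isomorphically onto both $X^{*,a_\nu}\otimes X^{*,b_\nu}$ and $X^{*,a_\nu+b_\nu}$. So $(a_\nu,b_\nu)$ is good, a contradiction. ∎

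## 3. The cohomology of the Steenrod algebra

Write $\mathrm{Tor}_{s,t}(M)=\mathrm{Tor}^A_{s,t}(\mathbb F,M)$ for a graded $A$-module $M$. The group $\mathrm{Tor}^{B_m}_q(\mathbb F,M)=\mathrm{Tor}^A_q(A/\!/B_m,M)$ is an $A/\!/B_m$-module, so it splits according to the degree modulo $2^m$. For $0\le a<2^m$, define an $A$-module $C_q^{m,a}M$ by
$$(C_q^{m,a}M)_n=\mathrm{Tor}^{B_m}_{q,\,a+2^mn}(\mathbb F,M),$$
with $A$ acting through the identification $A\cong A/\!/B_m$. Change of rings gives spectral sequences
$$\mathrm{Tor}_{p,n}(C_q^{m,a}M)\Longrightarrow \mathrm{Tor}_{p+q,\,a+2^mn}(M),\tag{2}$$
$$C_p^{m-1,a}\,C_q^{1,\varepsilon}M\Longrightarrow C_{p+q}^{m,\,\varepsilon+2a}M\qquad(\varepsilon\in\{0,1\},\ 0\le a<2^{m-1}).\tag{3}$$
The second is a spectral sequence of $A$-modules.

### A class of modules

Let $W=\langle x,x^2,x^4,\dots\rangle\subset\mathbb F[x]$ be the free unstable module on a class of degree 1. We use the theorem of Massey and Peterson that *submodules of finitely generated unstable $A$-modules are finitely generated* [Sc, §1.8].

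It applies to each $W^{\otimes c}$. Indeed, if $N$ is unstable with finitely many generators $z$, then $W\otimes N$ is generated by the elements $x^{2^i}\otimes z$. Finitely many of these suffice, since $Sq^{2^i}(x^{2^i}\otimes z)=x^{2^{i+1}}\otimes z$ when $2^i>|z|$.

Let $\mathcal C$ be the class of $A$-modules having a finite filtration whose quotients are subquotients of modules $\Sigma^dW^{\otimes c}$, with $d\in\mathbb Z$ and $c\ge0$. It contains $\mathbb F$ and is closed under submodules, quotients and extensions.

**Lemma 3.1.** *Let $M\in\mathcal C$.*

1. *For all large $m$, the module $M/B_m^+M$ is finite-dimensional and concentrated in degrees below $2^m$.*
2. *Every $C_q^{m,a}M$ belongs to $\mathcal C$.*

*Proof.* (1) By right exactness, we may assume $M=\Sigma^dN$ with $N$ a subquotient of $W^{\otimes c}$. Then $N$ is unstable and finitely generated. Fix finitely many generators, and let $2^m$ exceed their degrees. The algebra $A/\!/B_m$ is generated by the $Sq^{2^j}$ with $j\ge m$, and these annihilate the generators. So the generators span $N/B_m^+N$ as a vector space, which proves (1).

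(2) By (3), it suffices to treat $m=1$. Let $DN$ denote the double of $N$: degrees are doubled and $A$ acts through $\rho$. The exact sequence
$$0\to DW\to W\to\Sigma\mathbb F\to0$$
shows that $M$ has a finite filtration with quotients of the form $\Sigma^dDN$, where $N$ is a subquotient of some $W^{\otimes c}$. By the long exact sequences, we may assume $M=\Sigma^dDN$.

Now $B_1$ acts trivially on $M$. Tensoring a free $A$-resolution of $\mathbb F$ with $M$ gives
$$\mathrm{Tor}^{B_1}_q(\mathbb F,M)\cong\mathrm{Tor}^{B_1}_q(\mathbb F,\mathbb F)\otimes M,$$
with the diagonal action.

The algebra $B_1$ is exterior on the Milnor primitives $Q_i$. The module $\mathrm{Tor}_1^{B_1}(\mathbb F,\mathbb F)$ has basis $[Q_i]$ in degrees $2^{i+1}-1$, with $Sq^{2^{i+1}}[Q_i]=[Q_{i+1}]$. It is therefore $\Sigma^{-1}DW$. The comodule algebra $\mathrm{Ext}_{B_1}(\mathbb F,\mathbb F)$ is polynomial on $\mathrm{Ext}^1_{B_1}$ (see [Ra, §4.4] for these standard facts). Dualizing its multiplication embeds $\mathrm{Tor}^{B_1}_q(\mathbb F,\mathbb F)$ in $(\Sigma^{-1}DW)^{\otimes q}$.

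So $\mathrm{Tor}^{B_1}_q(\mathbb F,M)$ is a subquotient of $\Sigma^{d-q}D(W^{\otimes(q+c)})$. Halving degrees proves (2). ∎

**Lemma 3.2.** *Let $M\in\mathcal C$ be concentrated in positive degrees, and fix $s$. Then $\mathrm{Tor}_{s,t}(M)=0$ for highly divisible $t$.*

*Proof.* We use induction on $s$, for all such $M$ at once. Choose $m$ as in Lemma 3.1(1). Then $M/B_m^+M$ lies in degrees strictly between $0$ and $2^m$, so $C_0^{m,0}M=0$.

By (2), only the groups $\mathrm{Tor}_{s-q,n}(C_q^{m,0}M)$ with $1\le q\le s$ contribute to $\mathrm{Tor}_{s,2^mn}(M)$. There are none if $s=0$. Each $C_q^{m,0}M$ belongs to $\mathcal C$ and lies in positive degrees. So these finitely many groups vanish for highly divisible $n$, by induction. ∎

### Proof of (P1) for Ext

We prove more generally that for each $s$ and each nonnegatively graded $M\in\mathcal C$, there is a $w$ with $\mathrm{Tor}_{s,t}(M)=0$ whenever $\alpha(t)>w$. We use induction on $s$.

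First let $M=\mathbb F$. By induction, there is a bound $w'\ge0$ for all the groups $\mathrm{Tor}_{s-q}(C_q^{1,\varepsilon}\mathbb F)$ with $1\le q\le s$ and $\varepsilon\in\{0,1\}$. Suppose $\alpha(t)>w'+1$. In (2) with $m=1$, only the row $q=0$ contributes to $\mathrm{Tor}_{s,t}(\mathbb F)$. We have $C_0^{1,1}\mathbb F=0$ and $C_0^{1,0}\mathbb F=\mathbb F$. Hence $\mathrm{Tor}_{s,t}(\mathbb F)$ is zero if $t$ is odd, and is a subquotient of $\mathrm{Tor}_{s,t/2}(\mathbb F)$ if $t$ is even. Repeated halving shows that it is zero.

For general $M$, choose $m$ as in Lemma 3.1(1). Each $C_0^{m,a}M$ is then a sum of copies of $\mathbb F$ in degree zero. The case just proved bounds $\alpha(n)$ in the row $q=0$ of (2), and induction bounds it in the rows $1\le q\le s$. There are finitely many $a<2^m$, and $\alpha(a+2^mn)\le m+\alpha(n)$. This gives the required bound. ∎

### Proof of (P2) for Ext

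Use the multiplicative Cartan–Eilenberg spectral sequence of the extension $B_m\to A\to A/\!/B_m$, which converges to $\mathrm{Ext}$ [Ra, Appendix A1.3]. Put $N_q=C_q^{m,a}\mathbb F$, a nonnegatively graded module in $\mathcal C$. With the third index denoting internal degree,
$$E_2^{p,q,\,a+2^mn}=\mathrm{Ext}_A^{p,n}(N_q,\mathbb F).$$

Apply Lemma 3.2 to the positive-degree part of $N_q$. For highly divisible $n$ and all $p,q\le k$, the quotient map $N_q\to(N_q)_0$ then induces an isomorphism on $\mathrm{Ext}^{p,n}_A(-,\mathbb F)$. Equivalently, multiplication
$$E_2^{0,q,a}\otimes E_2^{p,0,2^mn}\longrightarrow E_2^{p,q,\,a+2^mn}\tag{4}$$
is an isomorphism.

Since $a<2^m$, restriction identifies $\mathrm{Ext}^{q,a}$ with $\mathrm{Ext}_{B_m}^{q,a}(\mathbb F,\mathbb F)=E_2^{0,q,a}$. So the first factor in (4) consists of permanent cycles. The second factor is $\mathrm{Ext}^{p,n}$. It lies on the base, so it also consists of permanent cycles, and its edge map is $(Sq^0)^m$.

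Thus, in internal degree $a+2^mn$, every differential leaving total degree at most $k$ vanishes. Hence $E_2=E_\infty$ in total degree $k$. The map in (P2) sends the summand $\mathrm{Ext}^{q,a}\otimes\mathrm{Ext}^{p,n}$ into filtration $p$, and it induces (4) on the associated graded groups. It is therefore an isomorphism. ∎

## 4. The source of the transfer

For a finite-dimensional $\mathbb F$-vector space $V$, put
$$P(V)=H^*(BV)=\mathrm{Sym}(V^*),\qquad \Omega(V)=\Sigma^{\dim V}P(V),\qquad Q(V)=\Omega(V)/A^+\Omega(V).$$
If $\dim V=k$, then $T^{k,t}$ is the space of $GL(V)$-coinvariants of the dual of $Q(V)_t$. Wood's theorem [Wo] states that $Q(V)_t=0$ when $\alpha(t)>k$. This gives (P1) for $T$. The rest of this section proves (P2).

Kameko's map $\kappa:\Omega(V)\to\Omega(V)$ sends $\prod x_l^{2\delta_l+1}$ to $\prod x_l^{\delta_l}$ and sends all other monomials to zero. It is surjective, halves degrees, and is independent of the coordinates. Its dual induces $Sq^0$ on $T$. Moreover
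$$\kappa(\theta f)=\rho(\theta)\kappa(f),\qquad \kappa(h^2f)=h\,\kappa(f)$$
for $\theta\in A$ and $h\in P(V)$; see [Ka] and [BHH, §2]. In particular, $\kappa^m$ annihilates $B_m^+\Omega(V)$.

We also use the divided derivatives, defined by $g(x+\eta)=\sum_\gamma(\partial^{(\gamma)}g)(x)\,\eta^\gamma$.

### The comparison map

Fix $a$ and $m$ with $0\le a<2^m$. For a subspace $U\subseteq V$, choose coordinates $x=(x_1,\dots,x_j)$ and $y=(y_1,\dots,y_i)$ on $V$ with $U=\{y=0\}$. This identifies $\Omega(V)$ with $\Omega(V/U)\otimes\Omega(U)$. Define
$$\psi^m_U:\Omega(V)\to Q(V/U)_a\otimes\Omega(U),\qquad f(y)g(x)\mapsto[f]_a\otimes\kappa^mg,$$
where $[f]_a$ is the class of the degree-$a$ component of $f\in\Omega(V/U)$.

This map is independent of the coordinates. It suffices to check substitutions $x\mapsto x+\lambda(y)$ with $\lambda$ linear. Such a substitution adds the terms $f(y)\lambda(y)^\gamma\,\partial^{(\gamma)}g(x)$ with $\gamma\ne0$. If $|\gamma|\ge2^m$, then $[f\lambda^\gamma]_a=0$ for degree reasons. Otherwise $0<\gamma_l<2^m$ for some $l$. Then $\kappa^m\partial^{(\gamma)}=0$, because $\binom{\delta+\gamma_l}{\gamma_l}$ is even whenever $\delta\equiv-1\pmod{2^m}$.

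The Cartan formula and the inequality $a<2^m$ give
$$\psi^m_U(\theta F)=(1\otimes\rho^m\theta)\,\psi_U^mF,\qquad \psi_U^m(h^{2^m}F)=(1\otimes h|_U)\,\psi^m_UF\tag{5}$$
for $\theta\in A$ and $h\in P(V)$. Together, the maps $\psi^m_U$ form a $GL(V)$-equivariant map
$$\psi:\Omega(V)\longrightarrow Y:=\bigoplus_{U\subseteq V}Q(V/U)_a\otimes\Omega(U).$$
We give $Y$ the grading and the $A$-action of the factors $\Omega(U)$. Then $\psi$ maps degree $a+2^mn$ to degree $n$ and vanishes in all other degrees.

**Lemma 4.1.** *If $\dim V=k$ and $2^m>2^ka$, then $\psi$ is surjective.*

*Proof.* If $a=0$, only $U=V$ contributes to $Y$, and $\psi=\kappa^m$. So let $a>0$ and put $m_0=m-k$. Then $a<2^{m_0}$ and $\psi_U^m=(1\otimes\kappa^k)\psi_U^{m_0}$.

Fix a subspace $U_0$. Let $h$ be the product of all linear forms on $V$ that do not vanish identically on $U_0$. Then $\deg h<2^k$ and $h|_{U_0}\ne0$, while $h|_U=0$ unless $U\supseteq U_0$. By (5),
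$$\psi^m_U(h^{2^{m_0}}F)=(1\otimes\kappa^k)\big((1\otimes h|_U)\,\psi_U^{m_0}F\big).$$
This vanishes unless $U\supseteq U_0$.

For $U=U_0$ it takes every value as $F$ varies. Indeed, $\psi_{U_0}^{m_0}$ is surjective, and if $x^\gamma$ is a monomial of $h|_{U_0}$, then
$$\kappa^k\Big(h|_{U_0}\cdot\prod_lx_l^{2^k-1-\gamma_l}\cdot g^{2^k}\Big)=g\qquad\text{for every }g.$$
Descending induction on $\dim U_0$ now shows that the image of $\psi$ contains every summand of $Y$. ∎

**Lemma 4.2.** *Fix $V$ and $0\le a<2^m$, with $m\ge1$. There is an $R\ge m$ such that every homogeneous $F\in\ker\psi$ of degree congruent to $a$ modulo $2^R$ lies in $B_R^+\Omega(V)$.*

*Proof.* If the assertion holds for $R$, it holds for all larger $R$. We use induction on $\dim V$. Choose $R\ge m$ that works for all spaces of smaller dimension; for $V=0$ take $R=m$.

Let $S\subset P(V)$ be the subring of $2^R$-th powers, and let $S_+$ be its ideal of positive-degree elements. The algebra $B_R$ acts $S$-linearly, so $H=B_R^+\Omega(V)$ is an $S$-submodule. Let $K$ be the part of $\ker\psi$ in degrees congruent to $a$ modulo $2^R$. By (5), it is also an $S$-submodule. Since $\Omega(V)$ is finite over the noetherian ring $S$, the graded $S$-module
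$$Z=(K+H)/H$$
is finitely generated.

*It suffices to show that $Z$ is finite-dimensional.* In that case choose $R'\ge R$ with $Z$ zero in degrees at least $2^{R'}$, and let $F\in\ker\psi$ have degree $a+2^{R'}n$. If $n>0$, then $F\in H$. If $n=0$, the component $U=0$ of the equation $\psi F=0$ says that $F\in A^+\Omega(V)$. Since $a<2^R$, this again gives $F\in H$. So $R'$ works for $V$.

To show that $Z$ is finite-dimensional, we prove that $Z_{\mathfrak p}=0$ for every prime ideal $\mathfrak p\ne S_+$ of $S$.

The linear forms $\ell$ with $\ell^{2^R}\in\mathfrak p$ form a proper subspace of $V^*$. Let $U\ne0$ be their common kernel, put $j=\dim U$, and choose coordinates $x,y$ as above. Let $\Delta$ be the product of the nonzero linear forms in $x$. Then
$$y_l^{2^R}\in\mathfrak p\ \text{ for all } l,\qquad \Delta^{2^R}\notin\mathfrak p.$$
Put $M=(\Omega(V)/H)_{\mathfrak p}$, a finitely generated module over the local ring $S_{\mathfrak p}$.

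**Step 1. If $\kappa^Rg=0$, then $f(y)g(x)=0$ in $M$ for every $f$.**

Fix $\nu\ge R$ and put
$$\Lambda=\mathbb F[\xi_\nu,\dots,\xi_{\nu+j-1}]/(\xi_\nu^{2^R},\dots,\xi_{\nu+j-1}^{2^R}).$$
Milnor's coaction gives a ring homomorphism
$$\Phi:P(V)\to P(V)\otimes\Lambda,\qquad \Phi(\ell)=\ell+\sum_{r=\nu}^{\nu+j-1}\ell^{2^r}\xi_r\quad(\ell\in V^*).$$
The coefficient in $\Phi$ of each nonconstant monomial in the $\xi_r$ is a Milnor basis element in $B_R^+$. So $\Phi(F)-F\in H\otimes\Lambda$ for all $F$.

Let $J_\nu\subset S$ be the ideal generated by the $y_l^{2^\nu}$, and put $\eta_l=\sum_rx_l^{2^r}\xi_r\in S\otimes\Lambda$. Modulo $J_\nu$, the map $\Phi$ fixes $f(y)$. It sends any polynomial $G(x)$ to $G(x+\eta)$. Since $\eta_l^{2^R}=0$, we obtain
$$\sum_{\gamma\ne0,\ \text{all }\gamma_l<2^R}f(y)\,\partial^{(\gamma)}G(x)\ \eta^\gamma=0\qquad\text{in }(M/J_\nu M)\otimes\Lambda.\tag{6}$$

The $j\times j$ matrix $(x_l^{2^r})$ has entries in $S$. By Moore's formula its determinant is $\Delta^{2^\nu}$, a unit of $S_{\mathfrak p}$. An invertible linear substitution preserves the ideal generated by the $2^R$-th powers of the variables. Hence the monomials $\eta^\gamma$ with all $\gamma_l<2^R$ form an $S_{\mathfrak p}$-basis of $S_{\mathfrak p}\otimes\Lambda$.

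Each coefficient $f\,\partial^{(\gamma)}G$ in (6) therefore lies in $J_\nu M$. This holds for every $\nu\ge R$, and $J_\nu\subset\mathfrak p^{2^{\nu-R}}$. By Krull's intersection theorem, these coefficients are zero in $M$.

Finally, the kernel of $\kappa^R$ on $\Omega(U)$ is spanned by the monomials $x^\delta$ in which some $\delta_l$ has a binary zero in a position $c<R$. For such a monomial,
$$x^\delta=\partial_l^{(2^c)}\big(x^\delta x_l^{2^c}\big).$$
This proves Step 1.

**Step 2. If $f\in B_R^+\Omega(V/U)$, then $f(y)g(x)=0$ in $M$ for every $g$.**

We may assume $f=\theta f'$ with $\theta\in B_R^+$. Let $\chi$ be the antipode. The usual $\chi$-trick in the Hopf algebra $B_R$ gives
$$(\theta f')\,g\equiv f'\cdot\chi(\theta)g\pmod H.$$
Since $\kappa^R(\chi(\theta)g)=0$, Step 1 applies.

**Step 3. Every homogeneous $F\in K$ is zero in $M$.**

Write $F=\sum_\delta f_\delta(y)x^\delta$. By Step 1, we need only consider those $\delta$ with $\kappa^Rx^\delta\ne0$. For such $\delta$, the degree of $x^\delta$ in $\Omega(U)$ is divisible by $2^R$. Hence $f_\delta\in\Omega(V/U)$ has degree congruent to $a$ modulo $2^R$.

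For each $U'\supseteq U$, our splitting identifies $\Omega(U')$ with $\Omega(U'/U)\otimes\Omega(U)$, and
$$0=\psi^m_{U'}F=\sum_\delta\psi^m_{U'/U}(f_\delta)\otimes\kappa^mx^\delta.$$
The nonzero elements $\kappa^mx^\delta$ are distinct monomials. Since $R\ge m$, each $f_\delta$ under consideration is annihilated by all the $\psi^m_{U'/U}$. That is, it lies in the kernel of the map $\psi$ for $V/U$.

As $\dim V/U<\dim V$, the choice of $R$ gives $f_\delta\in B_R^+\Omega(V/U)$. Step 2 now shows that $F=0$ in $M$. Hence $Z_{\mathfrak p}=0$. ∎

**Proposition 4.3.** *Let $\dim V=k$, $m\ge1$ and $2^m>2^ka$. For highly divisible $n$, the map $\psi$ induces an isomorphism of $GL(V)$-modules*
$$Q(V)_{a+2^mn}\ \cong\ \bigoplus_{U\subseteq V}Q(V/U)_a\otimes Q(U)_n.$$

*Proof.* By Lemma 4.1, $\psi$ is surjective. Since $\rho^m(A^+)=A^+$, formula (5) gives $\psi(A^+\Omega(V))=A^+Y$. If $2^{R-m}\mid n$, then Lemma 4.2 shows that the kernel of $\psi$ in degree $a+2^mn$ lies in $A^+\Omega(V)$. ∎

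### Proof of (P2) for $T$

Dualize Proposition 4.3 and take $GL(V)$-coinvariants. The group permutes the subspaces of each dimension $j$ transitively. The stabilizer of $U$ acts on the corresponding summand through its surjection onto $GL(V/U)\times GL(U)$. We obtain an isomorphism
$$\bigoplus_{i+j=k}T^{i,a}\otimes T^{j,n}\xrightarrow{\ \cong\ }T^{k,a+2^mn}.$$
By definition, the dual of $\psi_U^m$ sends $z'\otimes z$ to the cross product of $z'$ with $(\kappa^*)^mz$. So this isomorphism is the map in (P2). ∎

By Lemma 2.1, Theorem 2 is proved.

## 5. Proofs of Theorem 1 and the corollaries

Fix $k$. Choose $L\ge6$ as in Theorem 2. Choose $w$ as in (P1), valid for both algebras in all ranks at most $k$.

Given $t>0$, cut its binary expansion at every run of at least $L$ zeros lying between two ones. This writes $t=t_1+\dots+t_r$ with $t_1<\dots<t_r$. We call the $t_i$ the *blocks* of $t$. Repeated use of Theorem 2(b) shows that multiplication gives
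$$X^{k,t}\cong\bigoplus_{\substack{k_1+\dots+k_r=k\\k_i\ge1}}X^{k_1,t_1}\otimes\dots\otimes X^{k_r,t_r}\qquad(X=T,\ \mathrm{Ext}).\tag{7}$$
Because the transfer is multiplicative, these isomorphisms identify
$$Tr_{k,t}=\bigoplus Tr_{k_1,t_1}\otimes\dots\otimes Tr_{k_r,t_r}.\tag{8}$$

Define the *type* of $t$ to be the sequence of odd parts of $t_1,\dots,t_r$, together with $\min(v_2(t),L)$, where $v_2$ is the 2-adic valuation. We need three facts.

**(i)** *Only finitely many types have $\mathrm{Ext}^{k,t}\ne0$.* For such $t$ we have $\alpha(t)\le w$. So there are at most $w$ blocks, and each has odd part less than $2^{wL}$.

**(ii)** *Up to isomorphism, the linear map $Tr_{k,t}$ depends only on the type of $t$.* Every block after the first is divisible by $2^L$. So this follows from (8), Theorem 2(a), and the fact that the transfer commutes with $Sq^0$.

**(iii)** *For large $N$, the number of $t<2^N$ of a given type with $r$ blocks is a polynomial in $N$. Its leading term is $N^r/r!$ if $v_2(t)\ge L$, and it has degree $r-1$ otherwise.* In the first case, $t$ is specified by the numbers of zeros in excess of $L$ immediately below each block. These are $r$ nonnegative integers with sum at most $N-c$, where $c$ depends only on the type. The count is $\binom{N-c+r}{r}$. In the second case the position of the first block is fixed, and there are $r-1$ such integers.

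**Proof of Theorem 1(a).** Take $C=L+7$. Let $z$ be $g_s$, $D_3(s)$ or $p'_s$, and let $d$ be its internal degree. The binary ones of $d$ lie in positions $s,\dots,s+6$. So the blocks of $t=d+\sum2^{n_i}$ are $d$ and the $2^{n_i}$.

Under (7), the class $z\,h_{n_1}\cdots h_{n_{k-4}}$ is a pure tensor in the summand
$$\mathrm{Ext}^{4,d}\otimes\mathbb Fh_{n_1}\otimes\dots\otimes\mathbb Fh_{n_{k-4}},$$
up to the order of the factors. By (8), it can be in the image of $Tr_k$ only if $z$ is in the image of $Tr_4$. This is not so, by [BHH] and [Hu].

The operation $Sq^0$ increases each of $s,n_1,\dots,n_{k-4}$ by one, so it preserves the hypothesis. Hence no iterate of the class under $Sq^0$ is in the image of $Tr_k$. This means that the class is not in the image of $(Sq^0)^{-1}Tr_k$. ∎

**Proof of Theorem 1(b).** By (i), (ii) and (iii), the sum is eventually a polynomial in $N$. The degrees with at most $k-4$ blocks contribute $O(N^{k-4})$.

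A summand of (8) is an isomorphism unless some $k_i\ge4$. So degrees with more than $k-3$ blocks contribute nothing.

Now let $r=k-3$. A summand with nonzero cokernel must have one $k_i$ equal to $4$ and all the others equal to $1$. The blocks in rank one must be powers of 2. By (1), the block in rank four must be $24\cdot2^s$, $65\cdot2^s$ or $73\cdot2^s$. Each of these numbers is a single block, since $L\ge6$.

Conversely, each such $t$ has exactly one summand with nonzero cokernel, and that cokernel has dimension one. There are three choices for the odd part of the exceptional block and $r$ choices for its place in the sequence. By (iii), these degrees contribute
$$3r\cdot\frac{N^r}{r!}+O(N^{r-1})=\frac{3N^{k-3}}{(k-4)!}+O(N^{k-4}).\qquad∎$$

**Proof of Corollary 3.** The image of $(Sq^0)^L$ lies in degrees divisible by $2^L$. There $Sq^0$ is injective by Theorem 2(a), which proves part 1. Part 2 follows from (i) and (ii).

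By (7), indecomposables occur only in degrees consisting of a single block. By (i), these degrees have finitely many odd parts $u$. By Theorem 2(a), every class of degree $2^vu$ with $v>L$ is an iterated $Sq^0$ of a class of degree $2^Lu$. So the $Sq^0$-families of bases of the finitely many groups $\mathrm{Ext}^{k,2^vu}$ with $v\le L$ span $\mathrm{Ext}^{k,*}$ modulo decomposables. This proves part 3. ∎

**Proof of Corollary 4.** Let $0\ne z\in\ker Tr_{j,a}$, and let $\tilde h_n$ generate $T^{1,2^n}$. By Theorem 2(b), $z\tilde h_n\ne0$ for all large $n$. These elements lie in $\ker Tr_{j+1}$ and have distinct degrees. Induction on the rank finishes the proof. ∎
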